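\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\tree{\mathcal T}
\newcommand\Hecke{\mathcal H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\diag{diag}

\begin{document}
\title{On the Hecke Algebras of GGS Groups and Other Polyspinal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We decompose the permutation representations of every spherically
  transitive GGS group on the levels of the $m$-ary tree, for every
  $m$, and so compute the corresponding Hecke algebras.

  Bartholdi and Grigorchuk suggested that these algebras are always
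  commutative, and Kionke proved this for prime $m$. We determine
  exactly which GGS groups have commutative Hecke algebras. All those
  of degree $m$ do if and only if $\gcd(m,\varphi(m))=1$.

  More generally, for groups generated by rooted and directed
  automorphisms with abelian local actions, we show that commutativity
  can be tested on four consecutive levels at a time, and that four is
  optimal. If the local action is a fixed primitive group, one level
  suffices.
\end{abstract}
\maketitle

\section{Introduction}
Many of the best known groups acting on rooted trees are generated by
automorphisms of two kinds: rooted ones, which rigidly permute the top
branches, and directed ones, which act only next to one ray. The
Grigorchuk groups and the Grigorchuk--Gupta--Sidki (GGS) groups are of
this form, as are the spinal groups of~\cite{BGS} and the polyspinal
groups of~\cite{PT}.

Let $G$ be such a group, transitive on every level. The stabilizer $P$
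of a ray is called a \emph{parabolic subgroup}. It is the intersection
of the stabilizers $P_n$ of the vertices of the ray. The quasi-regular
representation $\rho_{G/P_n}$ is the permutation representation on the
$n$th level, and its commutant is the \emph{Hecke algebra}
$\Hecke(G,P_n)$. This algebra is commutative precisely when
$\rho_{G/P_n}$ is multiplicity-free, and $(G,P_n)$ is then called a
\emph{Gelfand pair}.

Laurent Bartholdi and Rostislav Grigorchuk~\cite{BG} proved
commutativity, and found the degrees of the irreducible components, for
two groups on the binary tree and three GGS groups on the ternary
tree. They ended by suggesting that commutativity holds for all GGS
groups. Distance-transitive actions were then treated by Bachir Bekka,
Pierre de la Harpe and Grigorchuk~\cite{BH}, and further self-similar
examples by Daniele D'Angeli and Alfredo Donno~\cite{DD}. Recently
Pablo Lummerzheim~\cite{Lu} has used Hecke algebras as invariants of
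Cantor actions.

The work closest to ours is that of Steffen Kionke~\cite{Ki}. He
decomposed $\rho_{G/P_n}$ for \emph{locally $2$-transitive} actions,
those in which the stabilizer of two distinct vertices of a level is
transitive on the product of their sets of children. He gave a
criterion for this property among GGS groups of prime-power degree, and
confirmed the suggestion of~\cite{BG} in prime degree. He also
constructed branch groups that do not give Gelfand pairs.

GGS groups exist in every degree $m$~\cite[Section~2.3]{BGS}, and need
not be locally $2$-transitive. We compute their Hecke algebras with no
assumption beyond spherical transitivity. Such a group is given by a
vector $e:\Z/m\to\Z/m$ with $e(0)=0$. For a divisor $q>1$ of $m$,
consider the pairs $(d,\lambda)\in\Z/m\times(\Z/q)^\times$ such that
\[e(x+d)\equiv\lambda e(x)\pmod q\qquad\text{for all }x.\]
Let $s_q$ be the number of pairs with $\lambda=1$, and $\mu_q$ the
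number of $\lambda$ that occur. We prove in Theorem~\ref{thm:ggs} that,
for $m\ge3$ and $n\ge1$,
\[\Hecke(G,P_n)\cong\C^m\oplus\bigoplus_{1<q\mid m}
  M_{\mu_q}(\C)^{(n-1)s_q\varphi(q)/\mu_q}.\]
It follows that the suggestion of Bartholdi and Grigorchuk is true in
degree $m$ if and only if $\gcd(m,\varphi(m))=1$.

For a GGS group, then, commutativity is decided on the second level.
Our other main result, Theorem~\ref{thm:four}, finds how many levels
are needed for an arbitrary polyspinal group with abelian local groups.
The alphabets and defining vectors may change from level to level, and
there may be any number of directed generators, along any rays. Four
consecutive levels suffice, three suffice if all degrees are odd, and
both numbers are optimal. We also treat some non-abelian local groups.
In particular, Theorem~\ref{thm:prim} extends the commutativity theorem
in prime degree to every polyspinal group whose local group is a fixed
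primitive multiplicity-free permutation group. Since all these results
concern finite levels, they apply equally to the closures of the
groups.

Like Kionke, we build the components by induction from vertex
stabilizers. We do not compute orbits on pairs of vertices, and we use
no branch structure. Instead we study the coincidences between
representations that produce extra terms in Mackey's formula, and show
that, with one harmless dihedral exception, they occur only at small
depth. One ingredient is borrowed from the usual proofs that such
groups are branch: the commutator of two conjugates of directed
generators is supported on at most two top branches.

Section~\ref{sec:groups} defines the groups, and Section~\ref{sec:qr}
sets up the induction. GGS groups are treated in Section~\ref{sec:ggs},
general abelian local groups in Section~\ref{sec:gelfand}, and
primitive local groups, including the binary tree, in
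Section~\ref{sec:prim}. Section~\ref{sec:ex} contains the two examples
that prove optimality.

\subsection{Notation}
We write $g^h=hgh^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. A prime never
denotes a derived subgroup, and $\varphi$ is Euler's function. All
representations are complex, finite-dimensional, and have finite image.
We use Schur's lemma, Frobenius reciprocity and Clifford theory as
in~\cite[\S\S10--11]{CR}.

\section{Polyspinal Groups}\label{sec:groups}
Let $\Sigma_1,\Sigma_2,\dots$ be finite alphabets with at least two
letters each, and let $\tree_k$ be the rooted tree whose $n$th level is
$\Sigma_k\times\dots\times\Sigma_{k+n-1}$. A permutation of $\Sigma_k$
acts on $\tree_k$ as a \emph{rooted} automorphism, by changing the
first letter only. An automorphism $h$ of $\tree_k$ that fixes the
first level has \emph{sections} $\pi_x(h)\in\Aut(\tree_{k+1})$, defined
by $h(xv)=x\,\pi_x(h)(v)$. For rooted $a$ we have
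\begin{equation}\label{eq:equiv}
  \pi_{ax}(h^a)=\pi_x(h).
\end{equation}

\begin{defn}\label{defn:poly}
  Let $A_k\le\Sym(\Sigma_k)$ be transitive groups and let $B$ be a set.
  Suppose given, for all $b\in B$ and $k\ge1$, a letter
  $x_{k,b}\in\Sigma_k$ and an automorphism $b_k$ of $\tree_k$ fixing
  the first level, such that
  \begin{enumerate}
  \item[(i)] the section of $b_k$ at $x_{k,b}$ is $b_{k+1}$;
  \item[(ii)] its other sections, called its \emph{labels}, lie in
    $A_{k+1}$;
  \item[(iii)] for each $k$, the labels of the $b_k$, $b\in B$,
    together generate $A_{k+1}$.
  \end{enumerate}
  Put $G_k=\langle A_k,\ b_k\ (b\in B)\rangle$. We call $G=G_1$ a
  \emph{polyspinal group}, the $G_k$ its \emph{shifts}, and the $A_k$
  its \emph{local groups}.
\end{defn}
The name is due to Moritz Petschick and Anitha
Thillaisundaram~\cite{PT}, who work with regular trees and constant
rays. Every shift is again polyspinal, so statements about
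$G_1,G_2,\dots$ apply also to $G_k,G_{k+1},\dots$.

Let $H_k$ be the group generated by the $b_k^a$ with $b\in B$ and
$a\in A_k$.

\begin{lem}
  We have $G_k=H_k\rtimes A_k$, and $\pi_x(H_k)=G_{k+1}$ for all
  $x\in\Sigma_k$. The group $G_k$ is spherically transitive.
\end{lem}
\begin{proof}
  The subgroup $H_k$ is normal and fixes the first level, on which
  $A_k$ is faithful. By~\eqref{eq:equiv} and transitivity of $A_k$, the
  elements $\pi_x(b_k^a)$ are the $b_{k+1}$ and the labels.
  Transitivity on level $n$ follows by induction on $n$.
\end{proof}

\subsection{Defining Vectors}
Suppose the local groups are abelian. They then act regularly, so we
identify $\Sigma_k$ with $A_k$, written additively. The \emph{defining
vectors} $e_{k,b}:A_k\to A_{k+1}$ are given by $e_{k,b}(0)=0$ and
$e_{k,b}(x)=\pi_{x_{k,b}+x}(b_k)$ for $x\ne0$. For $z\in A_k$ let
$b_{k,z}$ be the conjugate of $b_k$ by $z-x_{k,b}$. These elements
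generate $H_k$, and
\begin{equation}\label{eq:sections}
  \pi_x(b_{k,z})=\begin{cases}b_{k+1}&\text{if }x=z,\\
    e_{k,b}(x-z)&\text{if }x\ne z.\end{cases}
\end{equation}

\begin{defn}
  $G$ is \emph{uniform of degree $m$} if $A_k=\Z/m$ for all $k$, and
  the additive group $E$ of functions generated by
  $\{e_{k,b}\mid b\in B\}$ does not depend on $k$. It is a \emph{GGS
  group} if moreover $B=\{b\}$, all $x_{k,b}$ are $0$, and all
  $e_{k,b}$ are equal to one vector $e$.
\end{defn}
Thus a GGS group is generated by an $m$-cycle $a$ and the automorphism
$b$ with sections $(b,a^{e(1)},\dots,a^{e(m-1)})$. Condition~(iii) says
that $\gcd(e(1),\dots,e(m-1),m)=1$, which is equivalent to spherical
transitivity. The multi-GGS and multi-EGS groups of~\cite{PT} are also
uniform.

\section{Quasi-Regular Representations}\label{sec:qr}
Let $\rho^k_n$ be the permutation representation of $G_k$ on level $n$
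of $\tree_k$, and let $\Hecke_n(G_k)$ be its commutant. Thus
$\rho^1_n=\rho_{G/P_n}$ and $\Hecke_n(G)=\Hecke(G,P_n)$. We have
\[\rho^k_n=V^k_0\oplus V^k_1\oplus\dots\oplus V^k_n,\]
where $V^k_0$ is trivial and, for $n\ge1$, the space $V^k_n$ consists
of the functions on level $n$ whose sums over the last letter vanish.

Given a representation $\tau$ of $G_{k+1}$, let $I(\tau)$ be the
representation of $G_k$ on a direct sum of copies of the space of
$\tau$, indexed by $\Sigma_k$, in which $A_k$ permutes the summands and
$H_k$ acts on the summand $x$ by $\tau\pi_x$. It is induced from the
action of the stabilizer of $x$ on that summand. Clearly
\begin{equation}\label{eq:ind}
  \rho^k_{n+1}=I(\rho^{k+1}_n)\quad(n\ge0),\qquad
  V^k_{n+1}=I(V^{k+1}_n)\quad(n\ge1).
\end{equation}
Mackey's formula takes the following form.

\begin{lem}\label{lem:mackey}
  For representations $\tau,\tau'$ of $G_{k+1}$,
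  \[\Hom_{G_k}(I(\tau),I(\tau'))\cong\Hom_{G_{k+1}}(\tau,\tau')\oplus
    \bigoplus_{(x,y)}\Hom_{H_k}(\tau\pi_x,\tau'\pi_y),\]
  where $(x,y)$ runs over representatives of the $A_k$-orbits of
  ordered pairs of distinct letters.
\end{lem}
\begin{proof}
  An intertwiner is a block matrix $(T_{y,x})$ with
  $T_{y,x}\in\Hom_{H_k}(\tau\pi_x,\tau'\pi_y)$ and $T_{ay,ax}=T_{y,x}$
  for $a\in A_k$. By~\eqref{eq:equiv}, the space in which $T_{y,x}$
  lies depends only on the orbit of $(x,y)$. The diagonal orbit gives
  the first term, because $\pi_x$ is onto.
\end{proof}

\begin{defn}
  A \emph{constituent of $G_k$ of depth $n$} is an irreducible
  subrepresentation $\tau$ of $V^k_n$. A \emph{descendant} of $\tau$ is
  a constituent $\sigma$ of $G_{k+1}$, of depth $\max(n-1,0)$, such
  that $\tau$ embeds in $I(\sigma)$. We say that $b\in B$ is
  \emph{rooted in $\tau$} if $\tau(b_k)\in\tau(A_k)$.
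\end{defn}

\begin{lem}\label{lem:desc}
  Let $\tau$ be a constituent of $G_k$.
  \begin{enumerate}
  \item[(i)] It has a descendant $\sigma$. The character of
    $\tau|_{H_k}$ is a positive multiple of that of
    $\bigoplus_x\sigma\pi_x$. In particular the irreducible components
    of $\tau|_{H_k}$ are exactly the $\sigma\pi_x$.
  \item[(ii)] If $\tau$ has degree $1$, then it has depth at most $1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Descendants exist by~\eqref{eq:ind}. The $\sigma\pi_x$ are
  irreducible and are permuted transitively by $A_k$, so Clifford's
  theorem gives~(i).

  A linear character occurring in $\rho^k_n$, $n\ge1$, has multiplicity
  one and is trivial on every element that fixes a vertex of level $n$.
  Such elements include the $b_k^a$ and the elements of $A_k$ that fix
  a letter. The character is therefore trivial on the stabilizer of a
  vertex of level $1$, and its only occurrence is in $\rho^k_1$.
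\end{proof}

\begin{defn}
  Two constituents $\tau,\tau'$ of $G_{k+1}$, possibly equal, are
  \emph{linked} if $\tau\pi_x\cong\tau'\pi_y$ for some letters $x\ne y$
  of $\Sigma_k$. We call $\tau$ \emph{tame} if every constituent linked
  to it is isomorphic to it, and $\dim\End I(\tau)\le2$.
\end{defn}
Linked constituents have the same degree. By Lemma~\ref{lem:mackey}, a
constituent that is linked to none is tame.

\begin{prop}\label{prop:reduce}
  Let $1\le r\le n$. If $\Hecke_n(G)$ is commutative, then so is
  $\Hecke_r(G_k)$ for $1\le k\le n-r+1$. The converse holds provided
  that, for $2\le k\le n-r+1$, all constituents of $G_k$ of depth at
  least $r$ are tame.
\end{prop}
\begin{proof}
  By~\eqref{eq:ind}, a repeated component of $\rho^k_r$ gives one in
  $\rho^1_{r+k-1}$, and hence in $\rho^1_n$.

  We prove the converse by induction on $n$, the case $n=r$ being
  trivial. By induction $\rho^2_{n-1}$ is a sum of pairwise
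  non-isomorphic constituents $\tau_i$, and
  $\rho^1_n=\bigoplus I(\tau_i)$. The $\tau_i$ of depth less than $r$
  contribute $\rho^1_r$, which is multiplicity-free. Every other
  $\tau_i$ is tame. For these, $I(\tau_i)$ is multiplicity-free, and by
  Lemma~\ref{lem:mackey} it is disjoint from all $I(\tau_j)$ with
  $j\ne i$.
\end{proof}

\subsection{Abelian Local Groups}
In this subsection all local groups are abelian. The constituents of
$G_k$ of depth at most $1$ are then the characters of $A_k$, extended
trivially to $H_k$. All others have degree greater than $1$. Moreover
$I(\tau)$ is induced from the representation $\tau\pi_x$ of $H_k$, for
any $x$. So $\tau\pi_x\cong\tau'\pi_y$ implies $I(\tau)\cong I(\tau')$.

\begin{lem}\label{lem:linear}
  Let $\chi,\psi$ be characters of $A_2$, and let $d\in A_1$. Then
  $\chi\pi_0=\psi\pi_d$ if and only if
  \begin{equation}\label{eq:linear}
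    \chi(e_{1,b}(x))=\psi(e_{1,b}(x+d))\qquad(b\in B,\ x\in A_1).
  \end{equation}
  If this holds for some $d$, then $I(\chi)\cong I(\psi)$; otherwise
  they are disjoint. If $S=\{d\mid\chi\pi_0=\chi\pi_d\}$, then
  $I(\chi)$ is the sum of $|S|$ pairwise non-isomorphic irreducible
  representations of degree $|A_1|/|S|$.
\end{lem}
\begin{proof}
  For the first claim, evaluate both characters on $b_{1,-x}$
  using~\eqref{eq:sections}. The second follows from
  Lemma~\ref{lem:mackey} and the remark above. Finally, $\chi\pi_0$ has
  exactly $|S|$ extensions to its inertia group $H_1\rtimes S$. By the
  Clifford correspondence they induce distinct irreducible
  representations of $G_1$, whose sum is $I(\chi)$.
\end{proof}

\begin{lem}\label{lem:rooted}
  Let $\tau$ be a constituent of $G_k$, with descendant $\sigma$.
  \begin{enumerate}
  \item[(i)] If every $b\in B$ is rooted in $\tau$, then $\tau$ has
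    depth at most $1$.
  \item[(ii)] If $\tau(b_k)$ commutes with $\tau(c)$ for some non-zero
    $c\in A_k$, then $b$ is rooted in $\sigma$.
  \item[(iii)] If $\tau(c)$ is scalar for some non-zero $c\in A_k$,
    then $\tau$ has depth at most $2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  In~(i) the image of $\tau$ is abelian, and Lemma~\ref{lem:desc}(ii)
  applies. In~(ii) put $z=x_{k,b}$, so that
  $\tau(b_{k,z})=\tau(b_{k,z+c})$. Since $\sigma\pi_z$ is a component
  of $\tau|_{H_k}$, we get $\sigma(b_{k+1})=\sigma(e_{k,b}(-c))$.
  For~(iii), apply~(ii) to all $b$, and then~(i) to $\sigma$.
\end{proof}

Now let $\tau,\tau'$ be linked constituents of $G_2$.
By~\eqref{eq:equiv} we have $\tau\pi_0\cong\tau'\pi_d$ for some
non-zero $d\in A_1$. We realize $\tau$ and $\tau'$ on one space in such
a way that $\tau\pi_0=\tau'\pi_d$. By~\eqref{eq:sections} this equality
means that, for all $b\in B$,
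\begin{equation}\label{eq:link}
  \begin{gathered}
    \tau(b_2)=\tau'(e_{1,b}(d)),\qquad\tau(e_{1,b}(-d))=\tau'(b_2),\\
    \tau(e_{1,b}(x))=\tau'(e_{1,b}(x+d))\qquad(x\ne0,-d).
  \end{gathered}
\end{equation}
The two representations have the same image $\Gamma$. We put
$M=[\Gamma,\Gamma]$. Since $G_2/H_2$ is abelian, $M$ lies in both
$\tau(H_2)$ and $\tau'(H_2)$.

We call the link \emph{degenerate} if $d=-d$ and all the $e_{1,b}$
vanish outside $\{d\}$. In that case the elements $\alpha_b=e_{1,b}(d)$
generate $A_2$. Writing $u=\tau|_{A_2}$ and $w=\tau'|_{A_2}$, we can
restate~\eqref{eq:link} as
\begin{equation}\label{eq:dual}
  \tau(b_2)=w(\alpha_b),\qquad\tau'(b_2)=u(\alpha_b).
\end{equation}

\begin{lem}\label{lem:link}
  Let $\tau,\tau'$ be linked as above, of degree greater than $1$. Then
  \[C=\langle e_{1,b}(x)\mid b\in B,\ x\ne-d\rangle\]
  is a proper subgroup of $A_2$, and $\tau(C)$ consists of scalars. If
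  the link is not degenerate, then $C\ne0$, and $\tau$ and $\tau'$ both
  have depth $2$.
\end{lem}
\begin{proof}
  Define $C'$ in the same way, with $x\ne d$. By~\eqref{eq:link},
  $\Gamma$ is generated by the abelian groups $\tau(A_2)$ and
  $\tau'(A_2)$, and both contain $\tau(C)=\tau'(C')$. This subgroup is
  therefore central, hence scalar. Since $\Gamma$ is not abelian, $C$
  and $C'$ are proper.

  If $d\ne-d$, then $C+C'=A_2$, so both are non-zero. If $d=-d$, then
  $C=C'$, and this group is zero only for a degenerate link. We
  conclude by Lemma~\ref{lem:rooted}(iii).
\end{proof}

\begin{lem}\label{lem:two}
  If $|A_2|=2$, then every constituent $\tau$ of $G_2$ of degree
  greater than $1$ is tame.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:link}, any link from $\tau$ to a constituent
  $\tau'$ is degenerate. The involutions $u(1)$ and $w(1)$ generate
  $\Gamma$, so they do not commute, and $T=u(1)+w(1)$ is non-zero. We
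  have $Tu(1)=w(1)T$ and $Tw(1)=u(1)T$. By~\eqref{eq:dual}, $T$
  intertwines $\tau$ and $\tau'$, so $\tau\cong\tau'$. In a degenerate
  link $d$ is determined by the defining vectors. Hence
  $\dim\End I(\tau)\le2$ by Lemma~\ref{lem:mackey}.
\end{proof}

\section{GGS Groups}\label{sec:ggs}
Let $G$ be uniform of degree $m$. For each divisor $q>1$ of $m$ define
\[\Lambda_q=\{(d,\lambda)\in\Z/m\times(\Z/q)^\times\mid
  e(x+d)\equiv\lambda e(x)\bmod q\ \text{ for all }e\in E,\ x\in\Z/m\}.\]
This is a subgroup. Let $s_q$ and $\mu_q$ be the orders of the kernel
and of the image of its projection to $(\Z/q)^\times$. We assume
$m\ge3$; for the binary tree see Proposition~\ref{prop:binary}.

\begin{thm}\label{thm:ggs}
  Let $G$ be a GGS group, or any uniform polyspinal group, of degree
  $m\ge3$, and let $n\ge1$. The distinct irreducible components of
  $\rho_{G/P_n}$ are
  \begin{itemize}
  \item $m$ representations of degree $1$, each of multiplicity $1$;
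  \item for every divisor $q>1$ of $m$ and every
    $i\in\{1,\dots,n-1\}$, a further $s_q\varphi(q)/\mu_q$
    representations of degree $m^i/s_q$, each of multiplicity $\mu_q$.
  \end{itemize}
  Consequently
  \[\Hecke(G,P_n)\cong\C^m\oplus\bigoplus_{1<q\mid m}
    M_{\mu_q}(\C)^{(n-1)s_q\varphi(q)/\mu_q}.\]
  For $n\ge2$, this algebra is commutative if and only if $\mu_q=1$ for
  all $q$.
\end{thm}
The main step is to exclude links beyond depth $1$.

\begin{lem}\label{lem:nolink}
  If $G$ is uniform of degree $m\ge3$, then there are no links between
  constituents of $G_2$ of degree greater than $1$.
\end{lem}
\begin{proof}
  Suppose $\tau\pi_0=\tau'\pi_d$ is such a link.

  \emph{Case 1: the link is not degenerate.} By Lemma~\ref{lem:link}
  both constituents have depth $2$. So $\tau$ has as descendant a
  character $\chi$ of some order $q>1$, and $\tau(H_2)$ and
  $\tau'(H_2)$ are abelian. Hence $M$ commutes with all $\tau(b_2)$ and
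  all $\tau'(b_2)$. By~\eqref{eq:link}, these elements and the scalars
  $\tau(C)$ generate $\Gamma$. Thus $M$ consists of scalars.

  In particular the commutator $b_{2,-1}b_{2,0}^{-1}$ acts in $\tau$ as
  a scalar. Its value under $\chi\pi_x$ is
  $\chi(e_{2,b}(x+1)-e_{2,b}(x))$, which is therefore independent of
  $x$. It follows that $e(x)\equiv xe(1)\bmod q$ for all $e\in E$. The
  values of the elements of $E$ generate $\Z/m$, and $E$ is a group, so
  some $e\in E$ satisfies
  \[e(x)\equiv x\pmod q\qquad\text{for all }x.\]
  Since $m\ge3$, we can choose $x\in\{1,-1\}$ with $x\ne-d$. The
  vectors $e_{1,b}$ generate $E$, so $c=e(x)$ lies in $C$, and
  $\tau(c)$ is scalar. Then $\tau(h^c)=\tau(h)$ for $h\in H_2$, whence
  $\chi\pi_0=\chi\pi_c$. By~\eqref{eq:linear}, applied to $G_2$, we get
  $e(c)\equiv e(0)=0\bmod q$. But $e(c)\equiv c\equiv\pm1\bmod q$, a
  contradiction.

  \emph{Case 2: the link is degenerate.} Now $m\ge4$, $d=m/2$, and all
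  elements of $E$ vanish outside $\{d\}$. Choose $b$ such that
  $\alpha=\alpha_b\notin\{0,d\}$. We compare the traces of the two
  sides of $\tau(b_2)=\tau'(\alpha)$. Let $\sigma,\sigma'$ be
  descendants of $\tau,\tau'$; they are non-trivial.

  By Lemma~\ref{lem:desc}(i), the normalized trace of $\tau(b_2)$ is
  the average of the normalized traces of the $m$ operators
  $\sigma\pi_x(b_2)$. Apart from $\sigma(b_3)$ and
  $\sigma(e_{2,b}(d))$, these operators are the identity. Since $b_3$
  fixes a vertex on every level, $\sigma(b_3)$ has a non-zero fixed
  vector by Frobenius reciprocity. The real part of the average is
  therefore strictly greater than $(m-4)/m\ge0$.

  On the other hand, for $x\in\Z/m$ consider the subgroup of $H_2$
  generated by the $b'_{2,x}$ and $b'_{2,x+d}$ with $b'\in B$. It is
  mapped onto $G_3$ by $\pi_x$, and is killed by $\pi_{x+\alpha}$. So
  $\sigma'\pi_x\not\cong\sigma'\pi_{x+\alpha}$. Thus $\tau'(\alpha)$
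  permutes the isotypic components of $\tau'|_{H_2}$ without fixing any
  of them, and has trace $0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ggs}]
  All shifts of $G$ are uniform with the same $E$, and we prove the
  theorem for all of them by induction on $n$. The case $n=1$ is clear.

  For $n=2$ we have $\rho^1_2=\bigoplus I(\chi)$, summed over the
  characters of $\Z/m$. The trivial character gives the $m$ components
  of degree $1$. If~\eqref{eq:linear} holds, then $\chi$ and $\psi$
  have the same image, hence the same order $q$. If $q>1$ and we write
  $\chi=\psi^\lambda$ with $\lambda\in(\Z/q)^\times$,
  then~\eqref{eq:linear} says exactly that $(d,\lambda)\in\Lambda_q$.
  By Lemma~\ref{lem:linear}, the $\varphi(q)$ characters of order $q$
  fall into classes of size $\mu_q$, with $I(\chi)$ isomorphic within a
  class and disjoint between classes. Each of these $I(\chi)$ has $s_q$
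  distinct components of degree $m/s_q$. This proves the case $n=2$.

  For $n>2$, use $\rho^1_n=I(\rho^2_{n-1})$. The linear components of
  $\rho^2_{n-1}$ contribute $\rho^1_2$. If $\tau$ is any other
  component, Lemmas~\ref{lem:mackey} and~\ref{lem:nolink} give
  $\Hom(I(\tau),I(\tau'))\cong\Hom(\tau,\tau')$ for every constituent
  $\tau'$ of $G_2$. So $I(\tau)$ is irreducible, of degree $m\deg\tau$,
  and its multiplicity in $\rho^1_n$ is that of $\tau$ in
  $\rho^2_{n-1}$. It determines $\tau$ and does not occur in
  $\rho^1_2$. These representations supply the terms with $i\ge2$.
\end{proof}

\begin{cor}
  Let $m\ge2$. The algebras $\Hecke(G,P_n)$ are commutative for all $n$
  and all GGS groups $G$ of degree $m$ if and only if
  $\gcd(m,\varphi(m))=1$.
\end{cor}
\begin{proof}
  For $m=2$ see Theorem~\ref{thm:prim}(ii), or~\cite{Ki}. Let $m\ge3$.
  If $(0,\lambda)\in\Lambda_q$ then $\lambda=1$, since the values of
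  $e$ generate $\Z/m$. So $\Lambda_q$ embeds in $\Z/m$, and $\mu_q$
  divides $m$. It also divides $\varphi(q)$, hence $\varphi(m)$. This
  proves sufficiency.

  Conversely, let $p$ be a prime dividing $m$ and $\varphi(m)$. Then
  $d=m/p>1$. Take $\lambda\in(\Z/m)^\times$ of order $p$, put
  $e(1+jd)=\lambda^j$ for $j\in\Z/p$, and let $e$ vanish elsewhere.
  Then $e(0)=0$, $e(1)=1$ and $(d,\lambda)\in\Lambda_m$, so $\mu_m>1$.
\end{proof}

For $m=3$ we have $s_3=\mu_3=1$, and we recover the three ternary
examples of~\cite{BG}. The locally $2$-transitive groups of~\cite{Ki}
have $s_q=\mu_q=1$ for all $q$. Both ways of departing from this occur
in degree $4$. The second Grigorchuk group, with $e=(0,1,0,1)$, has
$s_2=s_4=2$ and $\Hecke(G,P_n)\cong\C^{6n-2}$. The group with
$e=(0,1,0,-1)$ has $\mu_4=2$ and
$\Hecke(G,P_n)\cong\C^{2n+2}\oplus M_2(\C)^{n-1}$.

\section{Gelfand Pairs}\label{sec:gelfand}
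We now drop uniformity, and assume only that the local groups are
abelian.

\begin{thm}\label{thm:four}
  Let $G$ be a polyspinal group with abelian local groups.
  \begin{enumerate}
  \item[(i)] For $n\ge4$, the pair $(G,P_n)$ is a Gelfand pair if and
    only if $\Hecke_4(G_k)$ is commutative for $1\le k\le n-3$.
  \item[(ii)] If all $|A_k|$ are odd and $n\ge3$, it is a Gelfand pair
    if and only if $\Hecke_3(G_k)$ is commutative for $1\le k\le n-2$.
  \end{enumerate}
  Neither of the numbers $4$ and $3$ can be lowered.
\end{thm}
In view of Lemmas~\ref{lem:link} and~\ref{lem:two}, what remains is to
bound the depth of degenerate links when $|A_2|\ge3$.

\begin{prop}\label{prop:degenerate}
  If $|A_2|\ge3$, then two constituents $\tau,\tau'$ of $G_2$ joined by
  a degenerate link have depth at most $3$.
\end{prop}
\begin{proof}
  Let $\sigma,\sigma'$ be descendants of $\tau,\tau'$, and let $\xi$ be
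  a descendant of $\sigma$. By symmetry and Lemma~\ref{lem:rooted}(i),
  it suffices to show that every $b\in B$ is rooted in $\xi$.

  Write $A=A_2$ and $x_b=x_{2,b}$, and keep the notation
  of~\eqref{eq:dual}. By Lemma~\ref{lem:desc}(i), $\sigma\pi_z$ factors
  through a representation $\sigma_z$ of $\tau(H_2)$, and
  $\sigma'\pi_z$ through a representation $\sigma'_z$ of $\tau'(H_2)$.
  The first group contains $M$ and $w(A)$, and the second contains $M$
  and $u(A)$. For $x,y\in A$ put $w_x(y)=w(y)^{u(x)}$ and
  $u_x(y)=u(y)^{w(x)}$. By~\eqref{eq:sections},
  \begin{equation}\label{eq:off}
    \sigma_z(w_x(\alpha_b))\in\sigma(A_3)\quad\text{and}\quad
    \sigma'_z(u_x(\alpha_b))\in\sigma'(A_3)\qquad\text{if }z\ne x_b+x.
  \end{equation}

  \emph{Step 1: a commutator read in two ways.} Choose $b',b''\in B$
  such that $\beta=\alpha_{b'}$, $\gamma=\alpha_{b''}$ and
  $\beta+\gamma$ are all non-zero. This is possible: if some $\alpha_b$
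  has order at least $3$, take it twice, and otherwise take two
  distinct ones of order $2$. For $y\in A$ let
  $\theta(y)=[[w(y),u(\beta)],u(\gamma)]\in M$. Since
  $[w(y),u(\beta)]=w(y)w_\beta(y)^{-1}=u_y(\beta)u(\beta)^{-1}$, we have
  \[\theta(y)=w(y)\,w_\beta(y)^{-1}w_{\beta+\gamma}(y)\,w_\gamma(y)^{-1}
    =[u_y(\beta),u(\gamma)].\]
  The last expression,~\eqref{eq:off} and commutativity of $A_3$ give
  \begin{equation}\label{eq:support}
    \sigma'_z(\theta(y))=1\qquad\text{unless }z\in\{x_{b'}+y,\ x_{b''}\}.
  \end{equation}

  Fix $p\in A$. We shall treat the $b$ with $x_b=p$. Let
  $D=\langle\alpha_b\mid x_b=p\rangle$, and put $v(y)=\sigma_p(w(y))$
  for $y\in A$, so that $\sigma(b_3)=v(\alpha_b)$ when $x_b=p$. For
  $y\in D$ put
  \[t(y)=\sigma_p\big(w_\gamma(y)w_{\beta+\gamma}(y)^{-1}w_\beta(y)\big),
    \qquad\kappa(y)=\sigma_p(\theta(y))=v(y)t(y)^{-1}.\]
  By~\eqref{eq:off}, each of the three factors of $t$ is a homomorphism
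  from $D$ to the abelian group $\sigma(A_3)$. So $t$ is such a
  homomorphism too, and $t$ and $\kappa$ do not change when $b'$ and
  $b''$ are exchanged.

  Decompose $\sigma_p|_M$ into irreducible submodules. Each of them,
  say $R$, occurs in the common space of $\tau$ and $\tau'$, and
  therefore in $\sigma'_z|_M$ for some $z$. For $x\in A$ and $y\in D$
  we have $\kappa(y)^{v(x)}=\sigma_p(\theta(y)^{w(x)})$, while
  $\sigma'_z(\theta(y)^{w(x)})=\sigma'_{z-x}(\theta(y))$
  by~\eqref{eq:equiv}. Suppose $\kappa(y)^{v(x)}$ is non-trivial on
  $R$. Then $y\ne0$, and by~\eqref{eq:support}, used for both orders of
  $b',b''$,
  \[z-x\in\{x_{b'}+y,\ x_{b''}\}\cap\{x_{b''}+y,\ x_{b'}\}.\]
  This intersection is empty unless $x_{b'}=x_{b''}$. Putting
  $r_R=z-x_{b'}$, we conclude that for all $x\in A$ and $y\in D$,
  \begin{equation}\label{eq:R}
    \kappa(y)^{v(x)}\text{ is trivial on }R
    \qquad\text{unless }r_R\in\{x,\ x+y\}.
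  \end{equation}

  \emph{Step 2: if $D\ne A$, then $\kappa$ is identically $1$.} Choose
  $b$ with $\alpha_b\notin D$. Then $x_b\ne p$, so
  $v(\alpha_b)\in\sigma(A_3)$ by~\eqref{eq:off}. For $y\in D$ this
  operator commutes with $t(y)$ and $v(y)$, hence with $\kappa(y)$. If
  $\kappa(y)$ were non-trivial on $R$, then~\eqref{eq:R} for $x=0$ and
  for $x=\alpha_b$ would put $r_R$ in both $D$ and $\alpha_b+D$. This
  is impossible.

  \emph{Step 3: if $\kappa$ is not identically $1$, then the group $K$
  generated by its values is abelian and normalized by $t(A)$, and $t$
  is injective.} By Step~2 we have $D=A$. The identity
  \[\kappa(x+y)=\kappa(y)^{v(x)}\kappa(x)\]
  shows that $v(A)$ normalizes $K$, and hence so does $t(A)$. Together
  with~\eqref{eq:R}, it also shows that the function
  $y\mapsto\kappa(y)|_R$ is constant on $A\setminus\{r_R\}$. This
  function thus takes at most two values, one of which is
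  $\kappa(0)=1$. So $K$ acts on every $R$ through a cyclic group, and
  is abelian.

  Choose $R$ for which the function is not constant. Since $|A|\ge3$,
  the point $r_R$ is the only one whose value is taken exactly once. If
  $t(x)=1$, then $\kappa(x+y)=\kappa(x)\kappa(y)$ for all $y$. So
  translation by $x$ preserves that point, and $x=0$.

  \emph{Step 4: every $b$ with $x_b=p$ is rooted in $\xi$.} Put
  $y=\alpha_b$. If $\kappa(y)=1$, then $\sigma(b_3)=t(y)$ commutes with
  $\sigma(A_3)$, and Lemma~\ref{lem:rooted}(ii) applies. Otherwise
  $y\ne0$ and Step~3 is available. For $z\in A$ put
  \[f_z=\kappa(y)^{t(z)}\in K,\qquad
    g_z=\sigma(b_3)^{t(z)}=f_z\,t(y)\in\sigma(H_3).\]
  Conjugation by $t(y)$ sends $f_z$ to $f_{z+y}$. So does conjugation
  by $g_0$, because $K$ is abelian. Hence
  \begin{equation}\label{eq:meta}
    [g_y,g_{y+z}]=f_y\,f_{2y}^{-1}f_{2y+z}\,f_{y+z}^{-1}
    =\big(g_0\,g_y^{-1}g_{y+z}\,g_z^{-1}\big)^{g_0}.
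  \end{equation}
  Let $\eta$ be the representation of $\sigma(H_3)$ through which
  $\xi\pi_{x_{3,b}}$ factors. Then $\eta(g_0)=\xi(b_4)$. For $z\ne0$,
  injectivity of $t$ shows that $t(z)$ is the image of a non-zero
  element of $A_3$, so $\eta(g_z)\in\xi(A_4)$ by~\eqref{eq:sections}.
  Now choose $z\notin\{0,-y\}$ and apply $\eta$ to~\eqref{eq:meta}. The
  left side becomes trivial, and we obtain
  \[\xi(b_4)=\eta\big(g_z\,g_{y+z}^{-1}\,g_y\big)\in\xi(A_4).\]
  Since $p$ was arbitrary, every $b\in B$ is rooted in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  Let $k\ge2$, and let $\tau$ be a constituent of $G_k$ of depth at
  least $4$. If $|A_k|=2$, it is tame by Lemma~\ref{lem:two}. If
  $|A_k|\ge3$, it is linked to no constituent, by Lemma~\ref{lem:link}
  and Proposition~\ref{prop:degenerate}. If all local groups have odd
  order, there are no degenerate links, so by Lemma~\ref{lem:link} no
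  constituent of depth at least $3$ is linked.
  Proposition~\ref{prop:reduce} now gives~(i) and~(ii). Optimality is
  proved in Section~\ref{sec:ex}.
\end{proof}

\section{Primitive Local Groups}\label{sec:prim}
In this section the local groups need not be abelian. We call a
permutation group \emph{multiplicity-free} if its permutation
representation is.

\begin{thm}\label{thm:prim}
  Let $G$ be a polyspinal group.
  \begin{enumerate}
  \item[(i)] Suppose the point stabilizers of every $A_k$ are
    self-normalizing, and let $n\ge3$. Then $(G,P_n)$ is a Gelfand pair
    if and only if $\Hecke_3(G_k)$ is commutative for $1\le k\le n-2$.
  \item[(ii)] Suppose all $A_k$ are the same primitive permutation
    group $A$, and let $n\ge1$. Then $(G,P_n)$ is a Gelfand pair if and
    only if $A$ is multiplicity-free.
  \end{enumerate}
\end{thm}

\begin{lem}\label{lem:selfnorm}
  Suppose that $A_1$ has self-normalizing point stabilizers and that
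  $A_2$ is multiplicity-free. Let $\tau$ be a constituent of $G_2$ that
  is linked to some constituent. Then $\tau\pi_x=\tau\pi_{x'}$ for two
  distinct letters $x,x'$, and the descendants of $\tau$ have degree
  $1$.
\end{lem}
\begin{proof}
  We may assume $\tau\pi_x=\tau'\pi_y$ with $x\ne y$. The stabilizer of
  $y$ in $A_1$ fixes no other letter, so it contains some $a$ with
  $x'=ax\ne x$. By~\eqref{eq:equiv},
  $\tau\pi_{x'}=\tau'\pi_y=\tau\pi_x$. Evaluating on a conjugate of
  $b_1$ whose ray starts with $x$, we see that every $b$ is rooted in
  $\tau$. So $\tau|_{A_2}$ is irreducible.

  Let $\sigma$ be a descendant, and let $S$ be the stabilizer in $A_2$
  of a letter $z$. The restriction $I(\sigma)|_{A_2}$ is a multiple of
  the permutation representation of $A_2$. So $\tau|_{A_2}$ occurs in
  the latter, exactly once, and its space of $S$-fixed vectors has
  dimension $1$. By Frobenius reciprocity, $\tau|_{H_2\rtimes S}$
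  contains a copy of $\sigma\pi_z$ on which $S$ acts trivially. Hence
  $\deg\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
  Both conditions are necessary by Proposition~\ref{prop:reduce}. The
  condition in~(i) makes $A_k$ multiplicity-free for $k\le n-2$. By
  Lemmas~\ref{lem:selfnorm} and~\ref{lem:desc}(ii), linked constituents
  of $G_k$ then have depth at most $2$ for $2\le k\le n-2$.
  Proposition~\ref{prop:reduce} with $r=3$ gives~(i).

  For~(ii), let $A$ be multiplicity-free. By
  Proposition~\ref{prop:reduce} with $r=1$, it suffices to show that
  every non-trivial constituent $\tau$ of $G_2$ is tame.

  Suppose first that $A$ is not regular. Its point stabilizers are then
  maximal and not normal. Assume that $\tau$ is linked. By
  Lemmas~\ref{lem:selfnorm} and~\ref{lem:desc}(ii), a descendant of
  $\tau$ is a linear character of $A$ that is trivial on a point
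  stabilizer, and so is trivial. Hence $\tau$ has depth $1$, and
  $\tau(b_2)=1$ for all $b$. The equivalence relation
  $\tau\pi_x=\tau\pi_{x'}$ on letters is $A$-invariant, and it is not
  equality, by Lemma~\ref{lem:selfnorm}. By primitivity all
  $\tau\pi_x$ are equal. So $\tau$ kills all labels of the $b_1$ and is
  trivial, a contradiction.

  If $A$ is regular, then $A=\Z/p$ with $p$ prime. For a non-trivial
  character, a link~\eqref{eq:linear} would give
  $e_{1,b}(x+d)=\lambda e_{1,b}(x)$ for some $d\ne0$ and some unit
  $\lambda$. Since $e_{1,b}(0)=0$, all $e_{1,b}$ would vanish, which is
  excluded. Constituents of larger degree are not linked if $p$ is odd,
  by Lemma~\ref{lem:link}, and are tame if $p=2$, by
  Lemma~\ref{lem:two}.
\end{proof}

\subsection{The Binary Tree}
By Theorem~\ref{thm:prim}(ii), all $\rho_{G/P_n}$ are multiplicity-free
when $G$ is polyspinal on the binary tree. If the generators share one
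ray, as in the Grigorchuk groups $G_\omega$ (see~\cite{BGS}), we can
also give the degrees. Define $\epsilon_k:B\to\Z/2$ by
$\epsilon_k(b)=e_{k,b}(1)$.

\begin{prop}\label{prop:binary}
  Suppose all $A_k$ are $\Z/2$ and $x_{k,b}$ does not depend on $b$.
  Let $n\ge2$, and let $r\le n-1$ be maximal such that
  $\epsilon_{n-r}=\dots=\epsilon_{n-1}$. Then $V^1_n$ is the sum of
  $2^{r-1}$ irreducible representations of degree $2^{n-r}$.
\end{prop}
\begin{proof}
  The case $n=2$ follows from Lemma~\ref{lem:linear}. Let $n\ge3$, and
  let $\tau$ be a constituent of $G_2$ of depth $n-1$. Since $H_1$ has
  index $2$, the representation $I(\tau)$ has two components of degree
  $\deg\tau$ if $\tau$ is linked to itself, and is irreducible
  otherwise. By induction on $n$ it suffices to show that $\tau$ is
  linked to itself exactly when $r=n-1$.

  If $\tau$ is linked, its image is generated by two involutions, so
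  its degree is $2$. By induction this forces
  $\epsilon_2=\dots=\epsilon_{n-1}$. We may therefore assume these
  equalities. Then $\tau(b_2)=W^{\epsilon_2(b)}$ for a fixed involution
  $W$ that does not commute with the image $U$ of the generator of
  $A_2$. By~\eqref{eq:link}, $\tau$ is linked to itself if and only if
  conjugation by some operator exchanges $W^{\epsilon_2(b)}$ and
  $U^{\epsilon_1(b)}$ for all $b$. This requires
  $\epsilon_1=\epsilon_2$, and in that case $U+W$ is such an operator,
  as in Lemma~\ref{lem:two}.
\end{proof}
The two binary examples of~\cite{BG} have $r=1$ for all $n$. The binary
GGS group, which is infinite dihedral and is also treated
in~\cite{Ki,Lu}, has $r=n-1$.

\section{Two Examples}\label{sec:ex}
We finish the proof of Theorem~\ref{thm:four}. In both examples all
$x_{k,b}$ are $0$. Let $\zeta=\exp(2\pi i/3)$, and define operators on
$\C^3=\ell^2(\Z/3)$ by $X\delta_y=\delta_{y+1}$ and
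$Z\delta_y=\zeta^y\delta_y$. Any pair $(Z_1,X_1)$ of operators on
$\C^3$ with $Z_1^3=X_1^3=1$ and $[Z_1,X_1]=\zeta$ is simultaneously
conjugate to $(Z,X)$. To see this, take as a basis the $X_1$-orbit of a
non-zero fixed vector of $Z_1$.

\subsection{A Group Requiring Three Levels}
Let $A_1=\Z/3$ and $A_k=(\Z/3)^2$ for $k\ge2$, and let $B=\{b,c\}$. Put
$e_{1,b}(1)=(0,1)$ and $e_{1,c}(-1)=(1,0)$, and let the other values of
these two vectors be zero. For $k\ge2$ put
\[e_{k,b}(y_1,y_2)=(y_1,0),\qquad e_{k,c}(y_1,y_2)=(0,y_2).\]

For every shift $G_k$, condition~\eqref{eq:linear} forces $\chi=\psi$.
For $k=1$, take the product over $x$. For $k\ge2$, first put $x=0$, and
then use additivity of the defining vectors. By Lemma~\ref{lem:linear},
all $\Hecke_2(G_k)$ are commutative.

Now take the characters $\chi(y)=\zeta^{y_1}$ and
$\psi(y)=\zeta^{-y_2}$ of $A_3$. In $I(\chi)$, which acts on
$\ell^2(A_2)$, the functions of the first coordinate form a constituent
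$\tau$ of $G_2$. In $I(\psi)$ the functions of the second coordinate
form a constituent $\tau'$. For $y\in A_2$ we have
\begin{alignat*}{3}
  \tau(y)&=X^{y_1},&\qquad\tau(b_2)&=Z,&\qquad\tau(c_2)&=1,\\
  \tau'(y)&=X^{y_2},&\qquad\tau'(b_2)&=1,&\qquad\tau'(c_2)&=Z^{-1}.
\end{alignat*}
For $d=1$, the only non-trivial requirements in~\eqref{eq:link} are
that $(Z,X)$ be identified with $(X,Z^{-1})$, and these pairs are
conjugate. So $I(\tau)\cong I(\tau')$, and $\Hecke_3(G)$ is not
commutative.

\subsection{A Group Requiring Four Levels}
Let $A_1=\Z/2$ and $A_k=\Z/3$ for $k\ge2$, let $B=\{b\}$, and put
\[e_{1,b}=(0,1),\qquad e_{2,b}=(0,1,1),\qquad
  e_{k,b}=(0,1,2)\quad(k\ge3).\]
Write $a$ for the generator $1$ of $A_2$. By~\eqref{eq:link}, we have
$\tau\pi_0\cong\tau'\pi_1$ if and only if the pairs
$(\tau(a),\tau(b_2))$ and $(\tau'(b_2),\tau'(a))$ are conjugate.

For $k\ge2$ all $\Hecke_n(G_k)$ are commutative, by
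Theorem~\ref{thm:prim}(ii). No constituent of $G_2$ of depth $1$ is
linked, since $b_2$ acts trivially in every linear constituent. Those
of depth $2$ are the $I(\chi)$ with $\chi\ne1$. In them $a$ has trace
$0$ and $b_2$ has trace $1+2\chi(1)\ne0$, so there are no links among
them. By Lemma~\ref{lem:mackey}, $\Hecke_3(G_1)$ is commutative as
well.

Next, $V^2_3=\tau\oplus\overline\tau$, where $\tau=I(I(\chi))$ for the
character $\chi(y)=\zeta^y$ of $A_4$. On $\C^3\otimes\C^3$ we have
\[\tau(a)=X\otimes1,\qquad\tau(b_2)=\diag(Z,X,X).\]
Let $\Delta=\diag(\zeta,1,1)$. Then $X^\Delta=\zeta^{-1}XZ$, so $(Z,X)$
is conjugate to $(X^\Delta,X)$. Hence $(\tau(a),\tau(b_2))$ is
conjugate to
\[\big(X\otimes1,\ (1\otimes X)^F\big),\]
where $F$ multiplies $\delta_0\otimes\delta_0$ by $\zeta$ and fixes the
other eight basis vectors. Conjugate this pair by
$F^{-1}=\overline F$, and then by the exchange of the two tensor
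factors, which commutes with $F$. The result is
$\big((1\otimes X)^{\overline F},\ X\otimes1\big)$, which is conjugate
to $(\overline\tau(b_2),\overline\tau(a))$. So
$I(\tau)\cong I(\overline\tau)$, and $\Hecke_4(G)$ is not commutative.

\medskip
Theorems~\ref{thm:four} and~\ref{thm:prim} do not cover all sequences
of local groups. For instance, they omit the dihedral group of order
$8$ acting on four letters. We do not know whether an absolute bound on
the number of levels holds for all polyspinal groups.

\begin{thebibliography}{9}
\bibitem{BG} L.~Bartholdi and R.~I.~Grigorchuk, \emph{On parabolic
  subgroups and Hecke algebras of some fractal groups}, Serdica Math.
  J. \textbf{28} (2002), 47--90.
\bibitem{BGS} L.~Bartholdi, R.~I.~Grigorchuk and Z.~\v Suni\'c,
  \emph{Branch groups}, Handbook of Algebra, vol.~3, North-Holland,
  2003, 989--1112.
\bibitem{BH} M.~B.~Bekka and P.~de la Harpe, \emph{Irreducibility of
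  unitary group representations and reproducing kernels Hilbert
  spaces}, with an appendix in collaboration with R.~Grigorchuk, Expo.
  Math. \textbf{21} (2003), 115--149.
\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of
  Representation Theory}, vol.~I, Wiley, 1981.
\bibitem{DD} D.~D'Angeli and A.~Donno, \emph{Self-similar groups and
  finite Gelfand pairs}, Algebra Discrete Math. (2007), no.~2, 54--69.
\bibitem{Ki} S.~Kionke, \emph{Groups acting on rooted trees and their
  representations on the boundary}, J. Algebra \textbf{528} (2019);
  arXiv:1801.02347.
\bibitem{Lu} P.~Lummerzheim, \emph{Hecke algebras for minimal
  equicontinuous Cantor actions}, arXiv:2611.09181.
\bibitem{PT} J.~M.~Petschick and A.~Thillaisundaram, \emph{Conjugacy
  classes of polyspinal groups}, arXiv:2201.03266.
\end{thebibliography}
\end{document}
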